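\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}

\title{Far-Apart Random Bases in Matroids via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
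\maketitle

\begin{abstract}
We study the distance between two uniformly random bases of a matroid. Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan recently proved that its expectation is at least $1/16$ of the diameter of the basis-exchange graph. Their proof uses matroid intersection, log-concave polynomials, negative association and a computer-checked inequality. We give a half-page proof that applies the augmentation axiom twice, counts one weighted set of pairs of bases in two ways, and ends with Jensen's inequality.

We then show that one additional exchange lemma raises the constant to $1/8$. Both arguments bound an exponential moment of the distance from an arbitrary fixed basis. As a consequence, we also obtain an elementary proof that $k$ random bases give an $\cO(\log k)$-approximation to max--min diversity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{diameter} and the \emph{average distance} are two basic measures of the size of a finite metric space. They can be very different, since a single outlier may determine the first while barely affecting the second. When they are comparable, nearly extremal pairs of points can be found just by sampling.

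The space we consider is the set of bases of a \emph{matroid}, with the distance $d(A,B)=|A\setminus B|$. This is the shortest-path distance in the \emph{basis-exchange graph}, in which two bases are adjacent if they differ by one swap. Its diameter can be computed by matroid intersection~\cite{edmonds}, and its vertices can be sampled almost uniformly in polynomial time by the work of Anari, Liu, Oveis Gharan and Vinzant~\cite{alov2}.

Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan~\cite{glmmps} proved that the average distance in this space is at least $1/16$ of the diameter. They also showed that the constant cannot exceed $4/9$, and that edge expansion alone does not imply any such bound. Their proof of the lower bound, which is the only one we are aware of, draws on substantial tools. It splits the elements by their marginal probabilities, bounds the diameter by matroid intersection with the dual, and derives an inequality between binomial moments by counting exchanges. It then controls these moments through the log-concavity of basis generating polynomials~\cite{alov3} and a theorem of Pemantle on negative association~\cite{pemantle}. The resulting numerical inequality is checked by computer for parameter values from $4$ to $141$, and analytically for larger ones. This leads to the following question.

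\begin{center}
\itshape Question 1. Can one see directly from the matroid axioms that random bases are far apart?
\end{center}

\paragraph{Notation.}
We follow the notation of~\cite{glmmps}. The set of bases of $M$ is $\cB(M)$, and $U(\cB(M))$ is the uniform distribution on it. The \emph{$k$-diversity} $\diam_k(M)$ is the largest value of $\min_{i<j}d(B_i,B_j)$ over bases $B_1,\dots,B_k$, so $\diam_2(M)$ is the diameter. We write $\avg_k(M)$ for the expectation of the same minimum when the bases are drawn uniformly without replacement.

\subsection{Our Contributions}

Table~\ref{tab:summary} compares our bounds with the earlier ones.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Setting} & \textbf{Appx.\ in~\cite{glmmps}} & \textbf{Appx.\ here} & \textbf{Statement and proof}\\
\midrule
Diameter, short proof & $1/16$ & $1/16$ & Thm.~\ref{thm:main}, Sec.~\ref{ss:main}\\
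Diameter, refined & $1/16$ & $1/8$ & Thm.~\ref{thm:eighth}, Sec.~\ref{ss:eighth}\\
$k$-diversity & $\Omega(1/\log k)$ & $1/\max\{32,12\ln k\}$ & Cor.~\ref{cor:diversity}, Sec.~\ref{sec:diversity}\\
\bottomrule
\end{tabular}
\caption{Guarantees of uniform sampling, in expectation, for arbitrary matroids.}
\label{tab:summary}
\end{table}

\paragraph{Uniform Sampling.}
Our main contribution answers Question~1 with a short proof of the main theorem of Goswami et al.~\cite[Theorem~1.1]{glmmps}.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Let $M$ be any matroid and let $B_1,B_2\sim U(\cB(M))$ be drawn independently. Then
\[
  \E[d(B_1,B_2)]\ \geq\ \frac1{16}\diam_2(M).
\]
\end{restatable}

The whole proof is in Section~\ref{ss:main}, and the only fact about matroids that it uses is the augmentation axiom. The remaining results are extensions and play no part in it. The first of them doubles the constant.

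\begin{restatable}{theorem}{ThmEighth}\label{thm:eighth}
Let $A$ be any basis of a matroid $M$ and let $B\sim U(\cB(M))$. Then
\[
  \E\Big[(13/9)^{\diam_2(M)-8\,d(A,B)}\Big]\leq 1
  \qquad\text{and}\qquad
  \E[d(A,B)]\geq\frac18\diam_2(M).
\]
In particular, Theorem~\ref{thm:main} holds with $1/8$ in place of $1/16$.
\end{restatable}

\paragraph{Diversity.}
Log-concavity enters~\cite{glmmps} a second time, in the tail bound behind the guarantees for $k$ samples~\cite[Theorems~1.4 and~4.7]{glmmps}. The exponential moment in Theorem~\ref{thm:eighth} replaces that tail bound as well.

\begin{restatable}{corollary}{CorDiversity}\label{cor:diversity}
Let $M$ be a matroid with at least $k\geq2$ bases. Then
\[
  \diam_k(M)\leq\max\{32,\,12\ln k\}\cdot\avg_k(M).
\]
If $\diam_2(M)\geq12\ln k$, then $\diam_k(M)\leq32\avg_k(M)$.
\end{restatable}

\subsection{Technical Overview}

For Theorem~\ref{thm:main}, we fix a basis $A$ and look at the pairs $(B,C)$ in which $B$ lies between $A$ and $C$. For a given $C$ there are at most $4^{d(A,C)}$ choices of $B$, simply because $A\sd C$ has that many subsets. So if the pair $(B,C)$ gets weight $4^{-d(A,C)}$, the total weight is at most the number of bases. On the other hand, if $B$ is close to $A$ and some basis $F$ is far from $A$, then augmenting from $F$ produces exponentially many choices of $C$. Such a $B$ collects exponentially large weight, so there are few of them.

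Two ingredients of this argument appear in~\cite{glmmps}. The step that enlarges one part of $B$ and completes it from the rest of $B$ is the exchange used in their Lemma~3.7. The count of $4^{d(A,C)}$ subsets occurs in their Lemma~4.11, where it is used to compare volumes of balls for the Farthest Matroid Basis problem. What we add is to combine the two around a fixed basis, and to weight each pair by the reciprocal of that count. In their Lemma~3.7 the pairs are unweighted, so the number of ways to undo an exchange remains inside an expectation. Log-concavity is needed to bound that expectation. With weights, it never arises.

The proof of Theorem~\ref{thm:main} loses a factor of $2$ by using only one endpoint of a diametral pair $P,Q$. For Theorem~\ref{thm:eighth} we use both: elements of $P\setminus Q$ can be inserted with the help of $P$ and removed with the help of $Q$. The set $P\setminus Q$ is also the starting point of~\cite[Lemma~3.2]{glmmps}, and we make the exchanges one at a time as in~\cite[Lemma~4.11]{glmmps}. Corollary~\ref{cor:diversity} then follows from the union-bound argument of~\cite[Section~4.1]{glmmps}.

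\subsection{Future directions}

The best constant in Theorem~\ref{thm:main} lies between $1/8$ and the upper bound $4/9$ of~\cite[Theorem~1.2]{glmmps}, and we do not determine it. Our count allows every subset of $A\sd C$ to describe a basis, while it constructs only one basis $C$ for each set of exchanged elements. A trade-off between these two estimates might narrow the gap.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:diameter} proves Theorems~\ref{thm:main} and~\ref{thm:eighth}, and Section~\ref{sec:diversity} proves Corollary~\ref{cor:diversity}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.}
A matroid on a finite set $E$ is given by a nonempty family of subsets of $E$, called \emph{independent}, that is closed under taking subsets and satisfies the \emph{augmentation axiom}: if $I,J$ are independent and $|I|<|J|$, then $I\cup\{e\}$ is independent for some $e\in J\setminus I$. A \emph{basis} is a maximal independent set. By the axiom, all bases have the same size, the \emph{rank}. Repeated use of the axiom gives the following.

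\begin{observation}\label{obs:augment}
If $I$ and $J$ are independent, then $I\cup T$ is independent for some $T\subseteq J\setminus I$ with $|T|\geq|J|-|I|$.
\end{observation}

When $J$ is a basis, so is $I\cup T$, and we say that it is obtained by \emph{completing $I$ from $J$}.

\paragraph{Distances.}
Since bases have equal size, any two of them satisfy
\[
  d(A,B)=|A\setminus B|=|B\setminus A|=\tfrac12|A\sd B|,
\]
where $\sd$ denotes symmetric difference. In particular, $d$ satisfies the triangle inequality. Once a basis $A$ is fixed, we write $B\preceq C$ for bases $B,C$ with $A\sd B\subseteq A\sd C$. Equivalently, $C$ contains $B\setminus A$ and is disjoint from $A\setminus B$.

\section{Diameter in Matroids}\label{sec:diameter}

In this section, we show that a random basis is far from every fixed basis. We first give the short proof of Theorem~\ref{thm:main}, and then refine it.

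\subsection{A Constant-Factor Approximation via Double Counting}\label{ss:main}

\ThmMain*

The theorem rests on a single estimate.

\begin{lemma}\label{lem:moment}
Let $A,F$ be bases of $M$ and let $B\sim U(\cB(M))$. Then $\E\big[5^{-d(A,B)}\big]\leq(4/5)^{d(A,F)}$.
\end{lemma}

\begin{proof}
Give each pair of bases $B\preceq C$ the weight $4^{-d(A,C)}$, and let $W$ be the total weight.

First fix $C$. A basis $B\preceq C$ is determined by the subset $A\sd B$ of $A\sd C$, so there are at most $2^{|A\sd C|}=4^{d(A,C)}$ such bases. The pairs with this $C$ therefore weigh at most $1$ in total, and $W\leq|\cB(M)|$.

Now fix $B$. Observation~\ref{obs:augment}, applied to $B\setminus A$ and $F\setminus A$, gives a set $T\subseteq F\setminus(A\cup B)$ such that $(B\setminus A)\cup T$ is independent and $|T|\geq d(A,F)-d(A,B)$. For each $S\subseteq T$, complete $(B\setminus A)\cup S$ from $B$ to a basis $C_S$. The completion adds only elements of $A\cap B$, so
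\[
  C_S\setminus A=(B\setminus A)\cup S
  \qquad\text{and}\qquad
  C_S\cap(A\setminus B)=\emptyset .
\]
Hence the bases $C_S$ are distinct, $B\preceq C_S$, and $d(A,C_S)=d(A,B)+|S|$. The pairs with this $B$ therefore weigh at least
\[
  \sum_{S\subseteq T}4^{-d(A,B)-|S|}
  \;=\;4^{-d(A,B)}\Big(\frac54\Big)^{|T|}
  \;\geq\;5^{-d(A,B)}\Big(\frac54\Big)^{d(A,F)}.
\]
Summing over $B$ gives $(5/4)^{d(A,F)}\sum_B5^{-d(A,B)}\leq W\leq|\cB(M)|$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $B_1=A$. By the triangle inequality, one endpoint $F$ of a diametral pair has $d(A,F)\geq\diam_2(M)/2$. Jensen's inequality and Lemma~\ref{lem:moment} give
\[
  5^{-\E[d(A,B_2)]}\leq\E\big[5^{-d(A,B_2)}\big]\leq(4/5)^{d(A,F)}\leq5^{-d(A,F)/8},
\]
where the last step uses $(5/4)^8>(3/2)^4>5$. Thus $\E[d(A,B_2)]\geq d(A,F)/8\geq\diam_2(M)/16$, and averaging over $A$ finishes the proof.
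\end{proof}

\begin{remark}
Without the final rounding, the constant is $\frac12\log_5\frac54\approx1/14.43$. This is slightly better than the optimized value of about $1/15.02$ reported in~\cite{glmmps}. If $M$ has at least two bases, the bound also holds for sampling without replacement, since discarding the pairs at distance $0$ only raises the mean.
\end{remark}

\subsection{A Better Constant via Two-Sided Exchanges}\label{ss:eighth}

\ThmEighth*

We will use both directions of basis exchange. Let $C$ and $G$ be bases.
\begin{itemize}
\item[(i)] If $e\in G\setminus C$, then $C\sd\{e,f\}$ is a basis for some $f\in C\setminus G$. To see this, complete $(C\cap G)\cup\{e\}$ from $C$.
\item[(ii)] If $e\in C\setminus G$, then $C\sd\{e,f\}$ is a basis for some $f\in G\setminus C$. To see this, complete $C\setminus\{e\}$ from $G$.
\end{itemize}
These give a second construction of the bases $C_S$.

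\begin{lemma}\label{lem:two-sided}
For any bases $A,B$ there are a set $T$ with $|T|\geq\diam_2(M)-2d(A,B)$ and distinct bases $C_S$, one for each $S\subseteq T$, such that $B\preceq C_S$ and $d(B,C_S)\leq|S|$.
\end{lemma}

\begin{proof}
Let $X=B\setminus A$ and $Y=A\setminus B$, both of size $t=d(A,B)$. Let $r$ be the rank, and let $P,Q$ be bases with $|P\setminus Q|=\diam_2(M)$.

Complete $X$ from $P$ to a basis $P'$. Then $P'\setminus X$ is a subset of $P$ of size $r-t$. Complete $Q\setminus Y$ from $B$ to a basis $Q'$. Then $Q'$ is disjoint from $Y$, so $Q'\cup Y$ is a superset of $Q$ of size $r+t$. Consequently,
\[
  T=(P'\setminus X)\setminus(Q'\cup Y)
\]
has at least $|P\setminus Q|-2t$ elements. Note that $T$ is disjoint from $X\cup Y$, that $P'$ contains $X\cup T$, and that $Q'$ is disjoint from $Y\cup T$.

Let $C$ be any basis that contains $X$ and avoids $Y$, and let $e\in T$. If $e\notin C$, then (i) with $G=P'$ inserts $e$ and removes an element outside $X\cup T$. If $e\in C$, then (ii) with $G=Q'$ removes $e$ and inserts an element outside $Y\cup T$. In both cases the new basis still contains $X$ and avoids $Y$, and $e$ is the only element of $T$ whose membership has changed.

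Starting from $B$, make one such exchange for each $e\in S$, and call the result $C_S$. Then $B\preceq C_S$ and $d(B,C_S)\leq|S|$. These bases are distinct because $(B\sd C_S)\cap T=S$.
\end{proof}

We now repeat the double count with slightly different weights.

\begin{proof}[Proof of Theorem~\ref{thm:eighth}]
Put $D=\diam_2(M)$ and $\gamma=13/9$, and note that $\gamma^3=2197/729>3$. Give each pair of bases $B\preceq C$ the weight
\[
  (1/3)^{|A\sd B|}\,(2/3)^{|B\sd C|}=9^{-d(A,B)}\,(4/9)^{d(B,C)}.
\]
For such a pair, $A\sd B$ and $B\sd C$ partition $A\sd C$. By the binomial theorem, the pairs with a fixed $C$ weigh at most $(1/3+2/3)^{|A\sd C|}=1$ in total. By Lemma~\ref{lem:two-sided} and $9<\gamma^6$, the pairs with a fixed $B$ weigh at least
\[
  9^{-d(A,B)}\sum_{S\subseteq T}(4/9)^{|S|}
  \;=\;9^{-d(A,B)}\,\gamma^{|T|}
  \;\geq\;\gamma^{-6d(A,B)}\,\gamma^{D-2d(A,B)}.
\]
Comparing the two counts gives $\E[\gamma^{D-8d(A,B)}]\leq1$. Jensen's inequality then yields $D-8\E[d(A,B)]\leq0$. The last assertion follows by averaging over $A$.
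\end{proof}

\section{Diversity}\label{sec:diversity}

In this section, we pass from two samples to $k$ samples.

\CorDiversity*

\begin{proof}
Put $D=\diam_2(M)$ and $\gamma=13/9$, and note that $\diam_k(M)\leq D$. The sampled bases $B_1,\dots,B_k$ are distinct, so $\avg_k(M)\geq1$. This settles the case $D<12\ln k$.

Suppose that $D\geq12\ln k$. For a fixed basis $A$ and $B\sim U(\cB(M))$, Theorem~\ref{thm:eighth} and Markov's inequality give
\[
  \PP\big[d(A,B)\leq D/16\big]
  =\PP\big[\gamma^{D-8d(A,B)}\geq\gamma^{D/2}\big]
  \leq\gamma^{-D/2}\leq\exp(-D/6)\leq k^{-2},
\]
where we used $\gamma^3>3>\exp(1)$. The event on the left includes the outcome $B=A$, so conditioning on $B\neq A$ does not increase its probability. Hence $\PP[d(B_i,B_j)\leq D/16]\leq k^{-2}$ for all $i<j$. By a union bound, all $\binom k2$ distances exceed $D/16$ with probability at least $1/2$. Therefore $\avg_k(M)\geq D/32\geq\diam_k(M)/32$.
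\end{proof}

\end{document}
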